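\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Extremals for perturbed Trudinger-Moser inequalities]
{Existence and Nonexistence of Extremals for $L^p$-perturbed Trudinger-Moser
inequalities in every dimension and on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge2$ and let $\Omega\subset\R^N$ be an open set of finite measure. We
study the attainability of
\[
\sup_{u\in W_0^{1,N}(\Omega),\ \|\nabla u\|_{N}\le1}
\int_\Omega\Big(e^{\alpha_N|u|^{\frac N{N-1}}}-1-\lambda|u|^p\Big)dx
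\]
for all $p>0$ and $\lambda\in\R$. If $p>\frac N{N-1}$, an extremal always
exists. If $0<p\le\frac N{N-1}$, there is a threshold $\lambda^*\in(0,\infty)$
such that an extremal exists if and only if $\lambda\le\lambda^*$. Chen, Jiang,
Lu and Zhu proved this for bounded planar domains, $p\ge1$ and
$\lambda\ne\lambda^*$. We obtain the corresponding classification for every
Taylor remainder of the exponential, and the sharp second-order form of the
Carleson-Chang limit. The main tool is a superpolynomial rate in the
isocapacitary inequality for small subsets of $\Omega$, which requires no
boundary regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $q=\frac N{N-1}$, and let $\Omega\subset\R^N$ be a nonempty open
set of finite measure, for instance any bounded domain. Functions in
$W_0^{1,N}(\Omega)$ may be unbounded, but they are exponentially integrable
\cite{Tru}. The sharp form of this fact is Moser's inequality \cite{Mos}:
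\begin{equation}\label{TM}
\sup_{u\in W_0^{1,N}(\Omega),\ \|\nabla u\|_N\le1}
\int_\Omega e^{\alpha_N|u|^q}dx\le C_N|\Omega|,
\qquad \alpha_N=N\omega_{N-1}^{\frac1{N-1}},
\end{equation}
where $\omega_{N-1}$ is the area of the unit sphere.

Extremals for \eqref{TM} were found by Carleson and Chang \cite{CC} on balls,
by Flucher \cite{Flu} on planar domains, and by Lin \cite{Lin} on domains of
any dimension. In each case the supremum is shown to exceed the concentration
level, which we normalize as
\[
M_\Omega=\sup\Big\{\limsup_{k\to\infty}\int_\Omega
\big(e^{\alpha_N|u_k|^q}-1\big)dx:\ \|\nabla u_k\|_N\le1,\
u_k\rightharpoonup0\text{ in }W_0^{1,N}(\Omega)\Big\}.
\]
For a ball, $M_\Omega=e^H|\Omega|$ with $H=\sum_{j=1}^{N-1}\frac1j$. For a
smooth bounded planar domain, $M_\Omega=\pi e\max r_\Omega^2$, where
$r_\Omega$ is the harmonic radius.

Whether extremals survive a perturbation depends on the next term in the
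expansion of the functional near this level. In the plane this term was studied
by Mancini and Martinazzi \cite{MM} and by Ibrahim, Masmoudi, Nakanishi and
Sani \cite{IMNS} on the disc, and by Thizy \cite{Thi} on smooth domains.
Nakanishi \cite{Nak} extends the radial analysis of \cite{IMNS} to higher
dimensions.

Perturbations by a power lead to the following problem. For an integer $m\ge1$
put $\Phi_m(t)=\sum_{j\ge m}t^j/j!$, and for $p>0$, $\lambda\in\R$ let
\begin{equation}\label{S}
S_m(\lambda,p)=\sup_{u\in W_0^{1,N}(\Omega),\ \|\nabla u\|_N\le1}
\int_\Omega\big(\Phi_m(\alpha_N|u|^q)-\lambda|u|^p\big)dx .
\end{equation}
The principal case is $m=1$, where $\Phi_1(t)=e^t-1$. On the ball of $\R^N$,
de Figueiredo, do \'O and Ruf \cite{FDR} showed that $S_1(\lambda,q)$ is
attained for $\lambda<\alpha_N$. Li \cite{Li} showed that attainment persists
slightly beyond $\alpha_N$, on general domains as well. Hashizume \cite{Has}
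found a finite threshold on the disc for $1\le p\le2$; see \cite{Has2} for
more general lower order terms. The work closest to ours is that of Chen,
Jiang, Lu and Zhu \cite{CJLZ} on bounded planar domains. They proved that
$S_1(\lambda,p)$ is always attained if $p>2$, and that for $1\le p\le2$ it is
attained below a finite threshold and not attained above it. They later treated
the whole plane \cite{CJLZ2}, where Guo and Liu \cite{GL} proved attainment at
the thresholds.\footnote{A passage commented out in the arXiv source of
\cite{GL} mentions a companion manuscript on threshold attainment for
$1\le p\le2$ on bounded planar domains. We have not seen that manuscript and
claim no priority for this special case.} See also \cite{GL2} for a related
threshold problem on $\R^N$.

To our knowledge, for $N\ge3$ it has remained open whether a finite threshold
exists on a general domain, even a smooth one and even for the problem
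$S_1(\lambda,q)$ of \cite{FDR,Li}. We answer this question and also decide what
happens at the threshold. The critical power is
\[
p_m=\min\Big\{\frac{mN}{N-1},\,N\Big\},\qquad\text{so that } p_1=\frac N{N-1}.
\]
In the three theorems below, $N\ge2$ and $m\geq 1$ are arbitrary and $\Omega$
is any nonempty open set of finite measure.

\begin{theorem}\label{th1}
If $p>p_m$, then $S_m(\lambda,p)$ is attained for every $\lambda\in\R$.
\end{theorem}

\begin{theorem}\label{th2}
If $0<p\le p_m$, there is $\lambda^*\in(0,\infty)$ such that
\[
S_m(\lambda,p)\ \text{is attained}\quad\Longleftrightarrow\quad
\lambda\le\lambda^*.
\]
Moreover, $S_m(\lambda,p)>M_\Omega$ for $\lambda<\lambda^*$, and
$S_m(\lambda,p)=M_\Omega$ for $\lambda\ge\lambda^*$.
\end{theorem}

Behind Theorem \ref{th2} lies a second-order form of the Carleson-Chang limit.
It involves a constant $G_\Omega\in(0,N!\,|\Omega|]$, defined in \eqref{G}
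below, which plays the role of the $N$-th moment of the Green function at a
harmonic center. For a ball, $G_\Omega=N!\,|\Omega|$.

\begin{theorem}\label{th3}
Let $\kappa_N=\frac N2\sum_{j=1}^{N-1}j^{-2}$. If $0<\|\nabla u_k\|_N\le1$ and
$u_k\rightharpoonup0$ in $W_0^{1,N}(\Omega)$, then
\[
\limsup_{k\to\infty}\frac{\int_\Omega\Phi_N(\alpha_N|u_k|^q)\,dx-M_\Omega}
{\int_\Omega|u_k|^Ndx}\le\alpha_N^{N-1}\,\frac{\kappa_NM_\Omega}{G_\Omega},
\]
and equality holds for some such sequence.
\end{theorem}

At the critical power $p=p_m$ the proof also gives the strict bound
\begin{equation}\label{mum}
\lambda^*>\alpha_N^{p_m/q}\mu_m,\qquad
\mu_m=\begin{cases}
1/m!,& m\le N-2,\\
1/m!+\kappa_NM_\Omega/G_\Omega,& m=N-1,\\
\kappa_NM_\Omega/G_\Omega,& m\ge N.
\end{cases}
\end{equation}
For a disc and $m=1$ this reads $\lambda^*>4\pi+2\pi e$; compare the energy
expansions in \cite{Has,Thi}.

Let us describe the proof. The arguments of \cite{Thi,CJLZ} compare solutions
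of the Euler-Lagrange equation with radial solutions by means of the Green
representation formula, which is not available for the $N$-Laplacian. We do not
use this equation. We cut a concentrating function at height one, compare the
lower part with a capacitary potential, and symmetrize the upper part. This
leaves a one-dimensional problem together with one geometric quantity: the
largest measure $A(t)e^{-t}$ of a subset of $\Omega$ with normalized
$N$-capacity $t^{1-N}$. The main difficulty is that $A(t)$ must be shown to
converge with an error $o(1/t)$. We prove that the error decays faster than
every power of $t$. If the level sets of a potential shrink at nearly the
radial rate over a long range, then a suitable function of the potential nearly
optimizes a Sobolev inequality. By the stability theorem of Figalli and Zhang
\cite{FZ}, the potential is close to a logarithm. We then glue in an exact
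logarithmic pole, at a cost which is quadratic in this distance up to a
logarithmic factor.

Some other ingredients have known origins. The test functions are the usual
Liouville bubbles, transplanted as in \cite{Flu,Lin}. The use of a further
term in their expansion to exclude concentration at a threshold appears in
\cite{GL,GL2}. Lemma \ref{entropy} is a lemma of \cite{CC} with a remainder
term. We prove it by the Gibbs variational principle, which Li and Sun
\cite{LS} have applied to Moser's one-dimensional functional.

Section 2 introduces potentials and test functions and proves Theorem
\ref{th1}. Section 3 contains the blow-up analysis, the rate of convergence of
$A(t)$, and the proofs of Theorems \ref{th2} and \ref{th3}. Lemma
\ref{entropy} is proved in the Appendix.

The letters $c,C$ stand for positive constants whose values may change.
Functions in $W_0^{1,N}(\Omega)$ are extended by zero to $\R^N$.

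\section{Preliminary results and attainability for $p>p_m$}

We work with $v=\alpha_N^{1/q}|u|$ and $\mu=\alpha_N^{-p/q}\lambda$. Put
\[
Dv=\alpha_N^{-1/q}\nabla v,\qquad \E(v)=\int_{\R^N}|Dv|^Ndx,\qquad
\K=\{v\in W_0^{1,N}(\Omega):v\ge0,\ \E(v)\le1\}.
\]
Then $S_m(\lambda,p)$ equals
\[
\Sigma(\mu):=\sup_{v\in\K}J_\mu(v),\qquad
J_\mu(v)=\int_\Omega\big(\Phi_m(v^q)-\mu v^p\big)dx .
\]
The function $\Sigma$ is finite, nonincreasing and Lipschitz. Since
$|\Omega|<\infty$, the embedding of $W_0^{1,N}(\Omega)$ in $L^r(\Omega)$ is
compact for every $r<\infty$. In particular $M_\Omega$ does not change if
$\Phi_1$ is replaced by any $\Phi_j$ in its definition.

Let $\ell(x)=-\log(|B_1||x|^N)$, where $B_r$ is the ball of radius $r$
centered at $0$. Then
\[
|\{\ell\ge\sigma\}|=e^{-\sigma},\qquad |D\ell|^N=e^\ell .
\]
Suppose that $0\le v\in W^{1,N}(\R^N)$ vanishes outside a set $E$ with
$0<|E|<\infty$. Its Schwarz symmetrization has the form
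$v^*=w((\ell+\log|E|)_+)$, where $w$ is nondecreasing and locally absolutely
continuous on $[0,\infty)$, and $w(0)=0$. The P\'olya-Szeg\H o inequality and
equimeasurability give, for $F\ge0$,
\begin{equation}\label{sym}
\int_0^\infty(w')^Ndt\le\E(v),\qquad
\int_EF(v)\,dx=|E|\int_0^\infty F(w)e^{-t}dt .
\end{equation}
By H\"older's inequality $w(t)^q\le t\,\E(v)^{q-1}$. Hence
\begin{equation}\label{isocap}
|\{v\ge b\}|\le|\{v>0\}|\exp\big(-b^q\,\E(v)^{1-q}\big),\qquad b>0.
\end{equation}

\begin{definition}
A potential of height $t>0$ is a function $U\in W_0^{1,N}(\Omega)$ such that
$0\le U\le t$ and $\E(\min\{U,s\})=s$ for $0\le s\le t$. Its profile is
\[
a_U(s)=e^s|\{U\ge s\}|,\qquad 0<s\le t.
\]
\end{definition}

For such a function and every Borel $h\ge0$ we have
\begin{equation}\label{coarea}
\int_\Omega h(U)|DU|^Ndx=\int_0^th(s)\,ds .
\end{equation}
Applying \eqref{isocap} to $\min\{U,s_2\}-\min\{U,s_1\}$, whose energy is
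$s_2-s_1$, we see that $a_U$ is nonincreasing and $a_U\le|\Omega|$.

\begin{lemma}\label{pot}
Let $W\in W_0^{1,N}(\Omega)$ and $b>0$, and suppose that $E=\{W\ge b\}$ has
positive measure. There is a potential $U$ of height $T\ge b^q\E(W)^{1-q}$ such
that $U=T$ a.e.\ on $E$ and
\begin{equation}\label{clark}
c\,\E(\phi-U)\le\E(\phi)-T
\end{equation}
for all $\phi\in W_0^{1,N}(\Omega)$ with $\phi=T$ a.e.\ on $E$. Here $c=c(N)$.
\end{lemma}

\begin{proof}
Minimize $\E$ over the closed affine space of functions in $W_0^{1,N}(\Omega)$
equal to $1$ a.e.\ on $E$. This space contains $\min\{W_+/b,1\}$. The minimizer
$\phi_0$ is unique, and $0\le\phi_0\le1$ by truncation. Define $T$ by
$T^{1-N}=\E(\phi_0)\le b^{-N}\E(W)$, and set $U=T\phi_0$. Then $\E(U)=T$, and
\[
\int_\Omega|DU|^{N-2}DU\cdot D\zeta\,dx=0
\]
whenever $\zeta\in W_0^{1,N}(\Omega)$ vanishes a.e.\ on $E$. The choice
$\zeta=\min\{U,s\}-sU/T$ shows that $U$ is a potential. The choice
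$\zeta=\phi-U$, together with the inequality
$|X+Y|^N\ge|X|^N+N|X|^{N-2}X\cdot Y+c|Y|^N$, gives \eqref{clark}.
\end{proof}

Define
\[
A(t)=\sup\{a_U(t):U\text{ is a potential of height }t\},\qquad
A_\Omega=\lim_{t\to\infty}A(t).
\]
Truncations of potentials are potentials, so $A$ is nonincreasing. If
$B\subset\Omega$ is a ball with center $x_0$, then
$\min\{(\ell(\cdot-x_0)+\log|B|)_+,t\}$ is a potential with constant profile
$|B|$. Thus $0<A_\Omega\le|\Omega|$.

We call a sequence of potentials $U_k$ of heights $t_k$ \emph{optimal} if
$t_k\to\infty$ and $a_{U_k}(t_k)\to A_\Omega$. Since
$\int_\Omega U_k^rdx=\int_0^{t_k}rs^{r-1}e^{-s}a_{U_k}(s)\,ds$, every optimal
sequence satisfies
\begin{equation}\label{mom}
\Gamma(r+1)A_\Omega+o(1)\le\int_\Omega U_k^rdx\le\Gamma(r+1)|\Omega|,
\qquad r>0.
\end{equation}
We set
\begin{equation}\label{G}
G_\Omega=\inf\Big\{\liminf_{k\to\infty}\int_\Omega U_k^Ndx:\
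(U_k)\text{ is optimal}\Big\},\qquad M=e^HA_\Omega .
\end{equation}
By a diagonal argument, some optimal sequence satisfies
$\int_\Omega U_k^Ndx\to G_\Omega$.

\begin{proposition}\label{level}
We have $M_\Omega=M$.
\end{proposition}

This is the formula of \cite{CC,Flu,Lin} in a form suited to arbitrary open
sets. The inequality $M_\Omega\ge M$ follows from Lemma \ref{test} below. The
reverse inequality is proved at the end of Subsection \ref{sec:leb}. Neither
proof uses Theorem \ref{th1}.

\begin{lemma}\label{comp}
Let $v_k\in\K$ and $v_k\rightharpoonup v$. If
$\liminf\E(\min\{v_k,1\})>0$, which is the case if $v\ne0$, then
$\int_\Omega\Phi_j(v_k^q)dx\to\int_\Omega\Phi_j(v^q)dx$ for all $j$.
Consequently $\Sigma(\mu)$ is attained whenever $\Sigma(\mu)>M_\Omega$.
\end{lemma}

\begin{proof}
If $v\neq0$, the hypothesis follows from weak lower semicontinuity. Under the
hypothesis, $\E((v_k-1)_+)\le1-c$ for large $k$. For every $\eta>0$ we have
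$v_k^q\le(1+\eta)(v_k-1)_+^q+C_\eta$. By \eqref{TM}, $e^{v_k^q}$ is therefore
bounded in $L^r(\Omega)$ for some $r>1$, and Vitali's theorem applies. If
$\Sigma(\mu)>M_\Omega$, a weak limit of a maximizing sequence is nonzero, and
so it is a maximizer.
\end{proof}

We next write the standard bubble in logarithmic coordinates. For $s\in\R$ let
\[
z(s)=\big(1+e^{\frac s{N-1}-H}\big)^{-1},\qquad
Y_*(s)=s+(N-1)\log z=(N-1)\big(H+\log(1-z)\big).
\]
Then $z'=-z(1-z)/(N-1)$ and $Y_*'=z$. With $P_*=z^{N-1}$ we have
\begin{equation}\label{bubble}
\rho_*:=e^{qY_*-s-H}=z^{N-1}(1-z)=-P_*'=P_*-P_*^q .
\end{equation}
Thus $\rho_*$ is an exponentially decaying probability density. For
$\theta<1$,
\[
\int_\R(1-z)^{-\theta}\rho_*\,ds=(N-1)\int_0^1(1-z)^{-\theta}z^{N-2}dz
=\prod_{j=1}^{N-1}\Big(1-\frac\theta j\Big)^{-1}.
\]
So the $n$-th cumulant of $-\log(1-z)$ under $\rho_*$ is
$(n-1)!\sum_{j<N}j^{-n}$. It follows that $Y_*$ has mean zero, second moment
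$(N-1)^2\sum_{j<N}j^{-2}$, and negative third moment. As
$\binom q2=\frac N{2(N-1)^2}$ and $\binom q3\le0$, we obtain
\begin{equation}\label{kappa}
\binom q2\int_\R Y_*^2\rho_*\,ds=\kappa_N,\qquad
\kappa':=\int_\R\Big[\binom q3Y_*^3+\frac12\binom q2^2Y_*^4\Big]\rho_*\,ds>0 .
\end{equation}
We shall also use the function
\begin{equation}\label{R}
R_L(y)=L\Big(1+\frac yL\Big)^q-L-qy,\qquad y\ge-L.
\end{equation}
Since $1<q\le2$, it satisfies $0\le R_L(y)\le C\min\{y^2/L,\,L^{1-q}|y|^q\}$.

\begin{lemma}\label{test}
For large $L$ there are $v_L\in\K$ such that, for each fixed $j\ge1$ and $r>0$,
\begin{gather}
\int_\Omega\Phi_j(v_L^q)\,dx\ge
M\Big(1+\frac{\kappa_N}L+\frac{\kappa'}{L^2}\Big)-\frac C{L^3},\label{t1}\\
cL^{-r/N}\le\int_\Omega v_L^r\,dx\le CL^{-r/N},\qquad
\int_\Omega v_L^Ndx\le\frac{G_\Omega}L+\frac1{L^3}.\label{t2}
\end{gather}
In particular, $v_L\rightharpoonup0$ as $L\to\infty$.
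\end{lemma}

\begin{proof}
We have $\int_\R(z-z^N)ds=(N-1)H=Y_*(+\infty)$ and
$L\le-Y_*(-L)\le L+Ce^{-cL}$. Hence
\[
\Theta:=\int_{-L}^\infty z^Nds=-Y_*(-L)+\int_{-\infty}^{-L}(z-z^N)ds
\in[L,L+Ce^{-cL}].
\]
Let $w(t)=\Theta^{-1/N}(Y_*(t-L)-Y_*(-L))$ for $t\ge0$. Then
$\int_0^\infty(w')^Ndt=1$ and $w(t)\le L^{-1/N}t$, while
$w(t)\ge\frac12L^{-1/N}t$ on $[0,1]$. Choose a potential $U$ of height
$T\ge2L$ with
\[
a_U(T)\ge A_\Omega-L^{-3},\qquad\int_\Omega U^Ndx\le G_\Omega+L^{-2},
\]
and put $v_L=w(U)$. By \eqref{coarea}, $v_L\in\K$. If $F$ is nondecreasing and
locally absolutely continuous with $F(0)=0$, then
\begin{equation}\label{transp}
\int_\Omega F(U)dx=\int_0^TF'(t)e^{-t}a_U(t)dt
\ge(A_\Omega-L^{-3})\int_0^{2L}F(t)e^{-t}dt .
\end{equation}
The bounds on $w$ now give \eqref{t2}.

For $t=L+s$ with $|s|\le L^{1/4}$ we have
$w(t)^q=L+qY_*(s)+R_L(Y_*(s))+O(e^{-cL})$. Therefore
\[
\Phi_j(w(t)^q)e^{-t}=e^H\rho_*(s)\,e^{R_L(Y_*(s))}\big(1+O(e^{-cL})\big).
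\]
In this range, Taylor's formula and $e^R\ge1+R+R^2/2$ give
\[
e^{R_L(Y_*)}\ge1+\binom q2\frac{Y_*^2}L
+\frac1{L^2}\Big[\binom q3Y_*^3+\frac12\binom q2^2Y_*^4\Big]
-\frac{C(1+s^6)}{L^3}.
\]
Integrating over $|s|\le L^{1/4}$ and using \eqref{kappa} and \eqref{transp},
we obtain \eqref{t1}.
\end{proof}

By \eqref{t1}, \eqref{t2} and the identity $\Phi_m(t)=t^m/m!+\Phi_{m+1}(t)$,
we have for large $L$
\begin{equation}\label{gain}
\int_\Omega\Phi_m(v_L^q)\,dx\ge M+cL^{-p_m/N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
If $p>p_m$, then $J_\mu(v_L)\ge M+cL^{-p_m/N}-C|\mu|L^{-p/N}>M$ for large $L$.
Apply Proposition \ref{level} and Lemma \ref{comp}.
\end{proof}

For $0<p\le p_m$, set $\bar\mu=0$ if $p<p_m$, and $\bar\mu=\mu_m$ if $p=p_m$,
with $\mu_m$ as in \eqref{mum}.

\begin{lemma}\label{strict}
Let $0<p\le p_m$. Then $\Sigma(\mu)\ge M$ for all $\mu$, and
$\Sigma(\bar\mu)>M$.
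\end{lemma}

\begin{proof}
The first assertion follows by letting $L\to\infty$ in Lemma \ref{test}. For
$p<p_m$ the second follows from \eqref{gain}. Let $p=p_m$ and let $L$ be large.
If $m\le N-2$, then $J_{\bar\mu}(v_L)=\int_\Omega\Phi_{m+1}(v_L^q)dx>M$. If
$m\ge N-1$, then
\[
J_{\bar\mu}(v_L)=\int_\Omega\Phi_{\max\{m,N\}}(v_L^q)dx
-\frac{\kappa_NM}{G_\Omega}\int_\Omega v_L^Ndx
\ge M+\frac{\kappa'M}{L^2}-\frac C{L^3}>M.\qedhere
\]
\end{proof}

\section{Existence and non-existence of extremals for $0<p\le p_m$}

In this section we prove upper bounds that match Lemma \ref{test}. Subsections
\ref{sec:rad} and \ref{sec:leb} give such a bound with $A(t)$ in place of
$A_\Omega$. Subsections \ref{sec:rig} and \ref{sec:glue} show that the
difference is negligible.

\subsection{Second-order blow-up analysis for radial functions}\label{sec:rad}

The following lemma is proved in the Appendix.

\begin{lemma}\label{entropy}
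Let $\psi$ be nondecreasing and locally absolutely continuous on $[0,\infty)$,
with $\psi(0)=0$ and $\psi'\in L^N$. Put $Z=\int_0^\infty e^{q\psi-t}dt$,
$\rho=e^{q\psi-t}/Z$ and $P(t)=\int_t^\infty\rho$. Then
\[
\log Z+\int_0^\infty\big(\sqrt\rho-\sqrt{P-P^q}\big)^2dt
\le H+(q-1)\int_0^\infty(\psi')^Ndt .
\]
\end{lemma}

\begin{lemma}\label{oneD}
Let $T_k\to\infty$ and $d_k\ge0$. Let $w_k$ be nondecreasing and locally
absolutely continuous on $[0,\infty)$, with
\[
w_k(0)=0,\qquad w_k(T_k)=1,\qquad\int_0^\infty(w_k')^Ndt\le1-d_k .
\]
Suppose that $I_k=\int_{T_k}^\infty e^{w_k^q-t}dt$ satisfies
$\liminf I_k\ge e^H$. Then
\[
T_k^Nd_k\to0,\qquad I_k\le e^H\big(1+(\kappa_N+o(1))T_k^{-N}\big).
\]
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to obtain the conclusion
along some subsequence. We often omit the index $k$.

\emph{Step 1: location of the bubble.} Moser's inequality for radial
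functions, applied to $2^{-1/q}w(2t)$, gives
$\int_0^\infty e^{(w^q-t)/2}dt\le C$. Since $I_k\ge c$, there is $L=L_k$ with
\begin{equation}\label{L}
L\ge T,\qquad w(L)^q-L\ge-C .
\end{equation}
Put $\psi=L^{1/N}w$. Then $w^q=L(\psi/L)^q$ and
$\int_0^\infty(\psi')^N\le L(1-d_k)$. By H\"older's inequality and \eqref{L},
$L-C\le\psi(L)\le L$. Since $x^N-1-N(x-1)\ge(x-1)^2$ for $x\ge0$, we get
\begin{equation}\label{energy}
\int_0^L(\psi'-1)^2dt+\int_L^\infty(\psi')^Ndt\le N(L-\psi(L))\le C .
\end{equation}
Consequently
\begin{equation}\label{psi}
\begin{aligned}
|\psi(t)-t|&\le C\big(1+\min\{t,L-t\}^{1/2}\big),&&0\le t\le L,\\
|\psi(t)-L|&\le C\big(1+(t-L)^{1/q}\big),&&t\ge L.
\end{aligned}
\end{equation}
Taking $t=T$ gives $L^{1/N}=T+O(\sqrt T)$. Thus $L/T^N\to1$.

\emph{Step 2: expansion.} On $[0,L]$ we have $w^q\le L(t/L)^q+q|\psi-t|$.
Since $x-x^q\ge c\min\{x,1-x\}$ on $[0,1]$, it follows that
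\begin{equation}\label{tail1}
w^q-t\le C-c\min\{t,L-t\},\qquad0\le t\le L .
\end{equation}
In particular $\int_T^{L/2}e^{w^q-t}dt\le Ce^{-cT}=o(1/L)$.

Let $Y_k(s)=\psi(L+s)-L$ for $s\ge-L$. At $t=L+s$ we have
$w^q-t=qY_k-s+R_L(Y_k)$. From \eqref{psi}, \eqref{tail1} and the bounds on
$R_L$ we get $|Y_k|\le C(1+|s|)$ and, for large $k$,
\begin{equation}\label{tail2}
\begin{aligned}
qY_k-s&\le C-c|s|,&&s\ge-L,\\
qY_k-s+R_L(Y_k)&\le C-c|s|,&&s\ge-L/2.
\end{aligned}
\end{equation}
By \eqref{energy}, a subsequence of $Y_k$ converges locally uniformly on $\R$
to a function $Y$. By dominated convergence,
\[
Z_k:=\int_{-L}^\infty e^{qY_k-s}ds\to Z_\infty:=\int_\R e^{qY-s}ds .
\]
We now use $e^R-1\le Re^R$, the bound $LR_L(Y_k)\le CY_k^2$, and
\eqref{tail2}. Dominated convergence gives
\begin{equation}\label{Ik}
I_k\le Z_k+\frac1L\Big(\binom q2\int_\R Y^2e^{qY-s}ds+o(1)\Big).
\end{equation}
In particular $Z_\infty\ge e^H$.

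\emph{Step 3: identification of the limit.} Put $\rho_k=e^{qY_k-s}/Z_k$ and
$P_k(s)=\int_s^\infty\rho_k$. Since
$\int_0^\infty e^{q\psi-t}dt=e^{(q-1)L}Z_k$, Lemma \ref{entropy} yields
\[
\log Z_k+(q-1)Ld_k+\int_{-L}^\infty
\Big(\sqrt{\rho_k}-\sqrt{P_k-P_k^q}\Big)^2ds\le H .
\]
Hence $Z_k\le e^H$, $Z_\infty=e^H$ and $Ld_k\to0$. By Fatou's lemma,
$\rho=e^{qY-s-H}$ and $P(s)=\int_s^\infty\rho\in(0,1)$ satisfy
$-P'=\rho=P-P^q$. By \eqref{bubble} and uniqueness for this autonomous
equation, $\rho=\rho_*(\cdot-s_0)$ for some $s_0\in\R$. Therefore
\[
\exp\big(w(L+s_0+s)^q-(L+s_0+s)\big)\to e^H\rho_*(s),\qquad s\in\R .
\]
So $L+s_0$ also satisfies \eqref{L} for large $k$. If we repeat the argument
with $L+s_0$ in place of $L$, the last display shows that the new limit is
$Y=Y_*$. The lemma now follows from \eqref{Ik}, \eqref{kappa}, $Z_k\le e^H$
and $L/T^N\to1$.
\end{proof}

\subsection{Blow-up analysis in $\Omega$ and the Lebesgue term}\label{sec:leb}

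\begin{proposition}\label{blow}
Let $v_k\in\K$, $v_k\rightharpoonup0$ and
$\liminf\int_\Omega\Phi_N(v_k^q)dx\ge M$. There is an optimal sequence of
potentials $U_k$, of heights $T_k$, such that
\begin{gather}
\int_\Omega v_k^r\,dx=T_k^{-r}\Big(\int_\Omega U_k^r\,dx+o(1)\Big)
\quad\text{for every }r>0,\label{leb}\\
\int_\Omega\Phi_N(v_k^q)\,dx\le e^HA(T_k)\big(1+\kappa_NT_k^{-N}\big)
+o(T_k^{-N}).\label{exp}
\end{gather}
\end{proposition}

\begin{proof}
Let $\tilde v_k=\min\{v_k,1\}$ and $E_k=\{v_k\ge1\}$. By Lemma \ref{comp},
$\E(\tilde v_k)\to0$. Moreover
\begin{equation}\label{outer}
\int_{\Omega\setminus E_k}\Phi_N(v_k^q)dx\le C\int_\Omega v_k^{Nq}dx\to0,
\end{equation}
so $|E_k|>0$ for large $k$. Lemma \ref{pot}, with $W=\tilde v_k$ and $b=1$,
gives a potential $U_k$ of height $T_k\to\infty$ such that
\[
d_k:=\E(\tilde v_k)-T_k^{1-N}\ge0,\qquad
e^{T_k}|E_k|\le a_{U_k}(T_k)\le A(T_k).
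\]
Let $\hat w_k$ be associated with $(v_k-1)_+$ and $E_k$ as in \eqref{sym}. Set
$w_k(t)=t/T_k$ for $t\le T_k$, and $w_k(t)=1+\hat w_k(t-T_k)$ for $t\ge T_k$.
Then $\int_0^\infty(w_k')^N\le1-d_k$. With $I_k$ as in Lemma \ref{oneD},
\begin{equation}\label{inner}
\int_{E_k}e^{v_k^q}dx=e^{T_k}|E_k|\,I_k\le A(T_k)I_k .
\end{equation}
By \eqref{outer}, the left side is at least $e^HA_\Omega+o(1)$. Hence
$\liminf I_k\ge e^H$, and Lemma \ref{oneD} applies. In particular
$I_k\to e^H$, so $e^{T_k}|E_k|\to A_\Omega$ and $(U_k)$ is optimal.

By \eqref{clark},
\[
c\,\E(T_k\tilde v_k-U_k)\le T_k^N\E(\tilde v_k)-T_k=T_k^Nd_k\to0 .
\]
For $r\geq1$ we also have
$\|T_k(v_k-\tilde v_k)\|_r\le CT_k|E_k|^{1/(2r)}\to0$. Thus $T_kv_k-U_k\to0$ in
every $L^r(\Omega)$, $r<\infty$. Together with \eqref{mom}, this proves
\eqref{leb}. The term in \eqref{outer} is therefore
$O(T_k^{-Nq})=o(T_k^{-N})$, and \eqref{exp} follows from \eqref{inner} and
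Lemma \ref{oneD}.
\end{proof}

The right side of \eqref{exp} tends to $M$. Hence $M_\Omega\le M$, which
completes the proof of Proposition \ref{level}.

\subsection{Estimates for potentials with almost constant profile}
\label{sec:rig}

In this subsection and in Lemma \ref{glue}, all constants depend only on $N$.
Let $K$ be a large constant and $\eps_0$ a small one. We consider a potential
$U$ of height $t$ and numbers $\eps,\Lambda,s$ such that
\begin{equation}\label{flat}
\begin{gathered}
0<\eps\le\eps_0,\qquad \Lambda\ge K\log(1/\eps),\qquad\Lambda<s\le t-\Lambda,\\
0<a_U(s-\Lambda)\le e^\eps a_U(s+\Lambda).
\end{gathered}
\end{equation}
A dilation of $\R^N$ preserves $\E$ and multiplies $a_U$ and $A_\Omega$ by the
same factor. So we may assume that $|\{U\ge s\}|=1$. Then $V=U-s$ satisfies
\begin{equation}\label{dist}
e^{-\sigma-\eps}\le\varphi(\sigma):=|\{V\ge\sigma\}|\le e^{-\sigma+\eps},
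\qquad|\sigma|\le\Lambda .
\end{equation}

We use the following result.

\begin{theorem}[Figalli and Zhang \cite{FZ}]\label{FZ}
Let $1<\nu<N$ and $\nu^*=\frac{N\nu}{N-\nu}$. Let $\mathsf S$ be the best
constant in $\|\nabla g\|_\nu\ge\mathsf S\|g\|_{\nu^*}$ on $\R^N$, and let
$\mathcal M$ be the set of its extremals,
\[
a\big(1+b|x-x_0|^{\frac\nu{\nu-1}}\big)^{-\frac{N-\nu}\nu},
\qquad a\in\R\setminus\{0\},\ b>0,\ x_0\in\R^N .
\]
There is $c=c(N,\nu)>0$ such that, for all $0\ne g\in\dot W^{1,\nu}(\R^N)$,
\[
\frac{\|\nabla g\|_\nu}{\|g\|_{\nu^*}}-\mathsf S\ge c\inf_{g_0\in\mathcal M}
\Big(\frac{\|\nabla(g-g_0)\|_\nu}{\|\nabla g\|_\nu}\Big)^{\max\{2,\nu\}}.
\]
\end{theorem}

We take $\nu=\frac{2N}{N+1}\in(1,2)$, so that $\nu^*=2q$ and the exponent above
is $2$. Put
\[
f(\sigma)=\big(1+e^{-\frac{2\sigma}{N-1}}\big)^{-\frac{N-1}2}.
\]
Then $f(\ell)$ belongs to $\mathcal M$ and is Lipschitz on $\R^N$. Also
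$0<f'\le f\le\min\{1,e^\sigma\}$.

\begin{lemma}\label{rigid}
Assume \eqref{flat} and \eqref{dist}. After a translation of $\R^N$,
\[
\int_Q|f(V)-f(\ell)|^2dx+\int_{\{|V|<3\}}\big(|DV|^{N/2}-e^{V/2}\big)^2dx
\le C\eps,
\]
where $Q=\{V>-3\}\cup\{\ell>-1\}$.
\end{lemma}

\begin{proof}
Let $f_\Lambda(\sigma)=f(\max\{-\Lambda,\min\{\sigma,\Lambda\}\})-f(-\Lambda)$
and $g=f_\Lambda(V)$. Then $g\in W_0^{1,N}(\Omega)\subset W^{1,\nu}(\R^N)$. We
have $f-f_\Lambda=\min\{f,f(-\Lambda)\}+(f-f(\Lambda))_+$. Hence, for $K$
large,
\begin{equation}\label{trunc}
\sup_\R|f-f_\Lambda|+\|f(\ell)-f_\Lambda(\ell)\|_{2q}\le Ce^{-c\Lambda}
\le C\eps .
\end{equation}
By \eqref{dist}, $f_\Lambda(\ell-\eps)\le g^*\le f_\Lambda(\ell+\eps)$ a.e.
Since $0\le f_\Lambda'\le f'\le f$, it follows that
\begin{equation}\label{gstar}
\|g^*-f(\ell)\|_{2q}\le C\eps .
\end{equation}

Let $\theta=\nu/N\in(0,1)$ and
\[
h(\sigma)=f'(\sigma)^\nu e^{-(1-\theta)\sigma}
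=e^\sigma\big(1+e^{\frac{2\sigma}{N-1}}\big)^{-N}.
\]
Both $h$ and $h'$ decay exponentially at $\pm\infty$, and
$\int_\R h=\|Df(\ell)\|_\nu^\nu$. On $\{|V|<\Lambda\}$ we have
$|Dg|^\nu=h(V)(|DV|^N)^\theta(e^V)^{1-\theta}$, and $Dg=0$ a.e.\ elsewhere. We
apply Young's inequality with remainder,
\[
X^\theta Z^{1-\theta}+c\big(\sqrt X-\sqrt Z\big)^2\le\theta X+(1-\theta)Z,
\qquad X,Z\ge0,
\]
to $X=|DV|^N$ and $Z=e^V$. By \eqref{coarea},
$\int_{\{|V|<\Lambda\}}h(V)|DV|^Ndx\le\int_\R h$. Writing
$h_1(\sigma)=h(\sigma)e^\sigma$, we get from \eqref{dist}
\[
\int_{\{-\Lambda\le V<\Lambda\}}h_1(V)dx
=-\big[h_1\varphi\big]_{-\Lambda}^\Lambda
+\int_{-\Lambda}^\Lambda h_1'\varphi\,d\sigma
=\int_{-\Lambda}^\Lambda h\,d\sigma+O(\eps).
\]
Therefore
\[
\|Dg\|_\nu^\nu+c\int_{\{|V|<3\}}\big(|DV|^{N/2}-e^{V/2}\big)^2dx
\le\|Df(\ell)\|_\nu^\nu+C\eps .
\]
On the other hand, $\|g\|_{2q}=\|f(\ell)\|_{2q}+O(\eps)$ by \eqref{gstar}. The
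sharp Sobolev inequality then gives
$\|Dg\|_\nu^\nu\ge\|Df(\ell)\|_\nu^\nu-C\eps$. This bounds the second integral
in the lemma. It also shows that the Sobolev deficit of $g$ is at most $C\eps$.

By Theorem \ref{FZ} and the Sobolev inequality,
$\|g-g_0\|_{2q}\le C\sqrt\eps$ for some $g_0\in\mathcal M$. Since $g\ge0$ and
$\|g\|_{2q}\ge c$, the function $g_0$ is positive. We translate so that
$g_0=g_0^*$. Symmetrization does not increase $L^{2q}$ distances, so
$\|g^*-g_0\|_{2q}\le C\sqrt\eps$. With \eqref{gstar}, this gives
$\|g-f(\ell)\|_{2q}\le C\sqrt\eps$. The bound for the first integral follows
from \eqref{trunc}, $|Q|\le C$ and H\"older's inequality.
\end{proof}

\subsection{A comparison with the concentration level}\label{sec:glue}

Lemma \ref{rigid} places $V$ within distance $\sqrt\eps$ of a logarithm. We now
insert an exact pole in such a way that the terms of order $\sqrt\eps$ cancel.
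The complement of $\Omega$ may come arbitrarily close to the pole, so we also
need a barrier that preserves the boundary condition.

\begin{lemma}\label{glue}
Under \eqref{flat},
$\ \log\big(a_U(s)/A_\Omega\big)\le C\eps\log^{2N}(1/\eps)$.
\end{lemma}

\begin{proof}
We keep the normalizations of Lemma \ref{rigid}, so that $a_U(s)=e^s$. Put
$\hat\eps=\eps\log^{2N}(1/\eps)$ and
\[
\xi=\one_{\{|V|<3\}}\big||DV|^{N/2}-e^{V/2}\big|,\qquad
\Xi=\one_Q\big(|f(V)-f(\ell)|^2+\eps\big)+\xi^2 .
\]
Then $\int_{\R^N}\Xi\,dx\le C\eps$. For $|y|<\sqrt\eps$ let
$\ell_y=\ell(\cdot-y)$ and $\Delta_y=|f(V)-f(\ell_y)|$. We have
$\{\ell_y>0\}\subset Q$, and $\Delta_y^2\le C\Xi$ on $Q$ because $f(\ell)$ is
Lipschitz. Also $\one_{\{|V|<3\}}|DV|^N\le2\xi^2+2e^3$. Hence, for each fixed
$c>0$,
\begin{equation}\label{bad}
1+\one_{\{|V|<3\}}|DV|^N\le C\,\Xi\qquad\text{on }Q\cap\{\Delta_y\ge c\}.
\end{equation}

\emph{Step 1: choice of the pole.} Let $\zeta=\min\{1,(3-V)_+,(\ell-4)_+\}$.
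On $\{\zeta>0\}$ we have $\Delta_0\ge f(4)-f(3)$, so by \eqref{bad}
\[
|D\zeta|^N\le\one_{\{2<V<3\}}|DV|^N+e^5\le C\,\Xi
\]
a.e.\ on this set. Thus $\E(\zeta)\le C\eps$. For small $\eps_0$ we have
$B_{\sqrt\eps}\subset\{\ell\ge5\}$, and \eqref{isocap} gives
\[
|\{V\le2\}\cap B_{\sqrt\eps}|\le|\{\zeta\ge1\}|\le\exp(-c\eps^{1-q})
\le\tfrac14|B_{\sqrt\eps}| .
\]
Moreover, for every $x\in\R^N$,
\[
\int_{B_{\sqrt\eps}}\big(1+\ell_y(x)_+\big)^{2N}dy
\le\int_{B_{\sqrt\eps}}(1+\ell_+)^{2N}dy
\le C|B_{\sqrt\eps}|\log^{2N}(1/\eps).
\]
By Fubini's theorem, Chebyshev's inequality and the Lebesgue density theorem,
we can fix $y\in B_{\sqrt\eps}$ which is a point of density one of $\{V>2\}$
and satisfies
\begin{equation}\label{pole}
\int_{\R^N}\big(1+(\ell_y)_+\big)^{2N}\,\Xi\,dx\le C\hat\eps .
\end{equation}

\emph{Step 2: the glued function.} Let $\chi(\sigma)=\min\{1,\sigma_+\}$,
$\beta(\sigma)=\int_{-\infty}^\sigma\chi$, and
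\[
\gamma(\sigma)=\frac{4(2+\sigma)_+}{2-\sigma}\quad(\sigma<2),\qquad
\gamma(\sigma)=+\infty\quad(\sigma\ge2).
\]
Note that $\beta(\sigma)\le\sigma_+$, that $\beta(\sigma)=\sigma-\frac12$ for
$\sigma\ge1$, and that $\gamma(\sigma)\ge(2+\sigma)_+$. On $(-2,2)$ we have
$\gamma'=(1+\gamma/4)^2$. For $R>13$ put $l=\min\{\ell_y,R\}$ and
\[
W=U-\beta(V)+\min\{\gamma(V),\beta(l)\}.
\]
Both $U-\beta(V)$ and $\min\{\gamma(V),R\}$ are Lipschitz functions of $U$
which vanish at $U=0$. The function $\beta(l)$ is Lipschitz and compactly
supported, with values in $[0,R]$. Hence $W\in W_0^{1,N}(\Omega)$.

Let $\Pi=(1-\chi(V))|DV|^N+\chi(l)|Dl|^N$. We claim that a.e.
\begin{equation}\label{point}
|DW|^N\le\Pi+(N-1)\big(e^{\chi(l)}-e^{\chi(V)}\big)+C(1+l_+)^{2N}\,\Xi,
\end{equation}
with $C$ independent of $R$.

\emph{Case 1: $\gamma(V)<\beta(l)$.} Here $V<2$ and $l>(V+2)_+$. So we are in
$Q\cap\{\Delta_y\ge c\}$, and the middle term of \eqref{point} is nonnegative.
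Where $V\le-2$, we have $W=U$ and $|DW|^N\le\Pi$. Where $|V|<2$, we have
\[
|DW|\le(1+\gamma'(V))|DV|\le C(1+l)^2|DV|,
\]
and \eqref{point} follows from \eqref{bad}.

\emph{Case 2: $\gamma(V)\ge\beta(l)$.} Here $DW=(1-\chi(V))DV+\chi(l)Dl$ a.e.
Put $d=\chi(l)-\chi(V)$. By convexity,
\[
|DW|^N\le(1+d)^{N-1}\Pi .
\]
This proves \eqref{point} where $d=0$. If $d>0$, then $l>0$ and $V<1$. Thus
$0<\beta(l)\le\gamma(V)\le12$, which forces $V>-2$ and $l<13$. If $d<0$, then
$V>0$ and $l<1$. Consequently, where $d\ne0$:
\begin{itemize}
\item we are in $Q$, we have $l=\ell_y$ and $|Dl|^N=e^l$, and
$|d|\le\min\{1,C\Delta_y\}$;
\item the number $\chi(V)$ lies between $V$ and $l$;
\item $|V|<2$ if $1-\chi(V)\ne0$, and $0<l<13$ if $\chi(l)\ne0$.
\end{itemize}
Since $f'\ge c$ on $[-2,13]$, the last two facts give
\[
(1-\chi(V))\big|e^V-e^{\chi(V)}\big|+\chi(l)\big|e^l-e^{\chi(V)}\big|
\le C\Delta_y .
\]
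Also $\big||DV|^N-e^V\big|\le C(\xi+\xi^2)$ where $|V|<2$. It follows that
$\Pi=e^{\chi(V)}+O(\Delta_y+\xi+\xi^2)$, and hence
\[
\big((1+d)^{N-1}-1\big)\Pi=(N-1)\,d\,e^{\chi(V)}+O(\Delta_y^2+\xi^2).
\]
Finally, $d\,e^{\chi(V)}\le e^{\chi(l)}-e^{\chi(V)}$ by convexity, and
$\Delta_y^2+\xi^2\le C\Xi$ on $Q$. This proves \eqref{point}.

\emph{Step 3: conclusion.} By \eqref{coarea} and the same identity for
$\ell_y$,
\[
\int_{\R^N}\Pi\,dx=\int_{-s}^1(1-\chi)\,d\sigma+\int_0^R\chi\,d\sigma=s+R .
\]
By \eqref{dist},
\[
\int_{\R^N}\big(e^{\chi(l)}-e^{\chi(V)}\big)dx
=\int_0^1e^\sigma\big(e^{-\sigma}-\varphi(\sigma)\big)d\sigma=O(\eps).
\]
So \eqref{point} and \eqref{pole} give $\E(W)\le s+R+C\hat\eps$.

We have $W=s+R$ on $\{V>2\}\cap\{\ell_y\ge R\}$. By the choice of $y$, this set
has measure $(1+o(1))e^{-R}$ as $R\to\infty$. Lemma \ref{pot} with $b=s+R$
provides a potential of height
\[
T\ge b\,(1+C\hat\eps/b)^{1-q}\ge s+R-C\hat\eps
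\]
which equals $T$ on that set. Hence $A(T)\ge(1+o(1))e^{s-C\hat\eps}$. Letting
$R\to\infty$, we obtain $A_\Omega\ge e^{-C\hat\eps}a_U(s)$.
\end{proof}

\begin{proposition}\label{rate}
There are $c,C>0$, depending on $N$ and $\Omega$, such that
\[
0\le A(t)-A_\Omega\le C\exp\big(-c\,t^{\frac1{2N+3}}\big),\qquad t>0.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be large, $\delta=e^{-\tau}$ and $\Lambda=2K\tau$. Suppose that a
potential $U$ of height $t$ satisfies $a_U(t)\ge e^\delta A_\Omega$. The
function $\eta(s)=\log(a_U(s)/A_\Omega)$ is nonincreasing, with values in
$[\delta,\eta_0]$, where $\eta_0=\log(|\Omega|/A_\Omega)$.

Given $\Lambda<s\le t-\Lambda$, put $\eps=\tau^{-2N-1}\eta(s)$. If $\tau$ is
large in terms of $N$ and $\eta_0$, then $\delta^2\le\eps\le\eps_0$. Thus
$\Lambda\ge K\log(1/\eps)$ and
\[
C\eps\log^{2N}(1/\eps)\le4^NC\,\eta(s)/\tau<\eta(s).
\]
The conclusion of Lemma \ref{glue} fails, so the last inequality in
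\eqref{flat} must fail. That is,
\[
\eta(s-\Lambda)>\eta(s+\Lambda)+\eps\ge(1+\tau^{-2N-1})\,\eta(s+\Lambda).
\]
Iterating, we find $\eta_0\ge(1+\tau^{-2N-1})^n\delta$ for every integer
$n\ge0$ with $2n\Lambda<t$. Hence $n\le C\tau^{2N+2}$, and so
$t\le C_1\tau^{2N+3}$.

For large $t$, choose $\tau=(t/2C_1)^{1/(2N+3)}$. Then no such $U$ exists, and
therefore $A(t)\le e^\delta A_\Omega$. For bounded $t$ the assertion follows
from $A\le|\Omega|$.
\end{proof}

\subsection{The exponential term and the proofs of Theorems \ref{th2} and
\ref{th3}}

Let $(v_k)$ be as in Proposition \ref{blow}. Proposition \ref{rate} gives
$A(T_k)=A_\Omega+o(T_k^{-N})$. By \eqref{leb} and \eqref{G},
$\int_\Omega v_k^Ndx\ge(G_\Omega+o(1))T_k^{-N}$. Inserting both facts in
\eqref{exp}, we obtain
\begin{equation}\label{second}
\int_\Omega\Phi_N(v_k^q)\,dx\le
M+\Big(\frac{\kappa_NM}{G_\Omega}+o(1)\Big)\int_\Omega v_k^Ndx .
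\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
Only the indices for which the numerator is nonnegative need to be considered.
Along these, \eqref{second} applies to $v_k=\alpha_N^{1/q}|u_k|$ and gives the
inequality. By Lemma \ref{test}, equality holds for $\alpha_N^{-1/q}v_L$ as
$L\to\infty$.
\end{proof}

\begin{proposition}\label{noconc}
Let $0<p\le p_m$ and $\mu>\bar\mu$. There is no sequence $v_k\in\K$ with
$v_k\rightharpoonup0$ and $J_\mu(v_k)\ge M$ for all $k$.
\end{proposition}

\begin{proof}
Such a sequence satisfies the hypotheses of Proposition \ref{blow}. By
\eqref{leb} and \eqref{mom}, $\int_\Omega v_k^rdx$ is comparable to $T_k^{-r}$
for every $r>0$. We have $\Phi_m(t)\le\Phi_N(t)+\sum_{j=m}^{N-1}t^j/j!$, where
the sum is empty for $m\ge N$. So \eqref{second} gives, in each of the three
cases of \eqref{mum},
\[
\int_\Omega\Phi_m(v_k^q)\,dx\le M+(\mu_m+o(1))\int_\Omega v_k^{p_m}dx
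=M+(\bar\mu+o(1))\int_\Omega v_k^p\,dx .
\]
Hence $J_\mu(v_k)<M$ for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mu^*=\sup\{\mu:\Sigma(\mu)>M\}$. By Lemma \ref{strict} and the continuity
of $\Sigma$, we have $\bar\mu<\mu^*\le\infty$. For $\mu<\mu^*$ we have
$\Sigma(\mu)>M=M_\Omega$, and $\Sigma(\mu)$ is attained by Lemma \ref{comp}.

Take an increasing sequence $\mu^{(k)}\to\mu^*$ in $(\bar\mu,\mu^*)$, with
corresponding maximizers $v_k$. We may assume that $v_k\rightharpoonup v\in\K$.
Since
\[
J_{\mu^{(1)}}(v_k)\ge J_{\mu^{(k)}}(v_k)>M,
\]
Proposition \ref{noconc} shows that $v\ne0$. By \eqref{TM},
$\mu^{(k)}\int_\Omega v_k^p\,dx\le C$, while
$\int_\Omega v_k^p\,dx\to\int_\Omega v^p\,dx>0$. Therefore $\mu^*<\infty$.

By continuity and Lemma \ref{strict}, $\Sigma(\mu)=M$ for all $\mu\ge\mu^*$.
Lemma \ref{comp} gives $J_{\mu^*}(v)=\lim J_{\mu^{(k)}}(v_k)\ge M$. Thus $v$
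attains $\Sigma(\mu^*)$.

Finally, suppose that $\tilde v$ attains $\Sigma(\mu)=M$ for some $\mu>\mu^*$.
Then $\tilde v\ne0$, because $M>0$. So
$J_{\mu^*}(\tilde v)>J_\mu(\tilde v)=\Sigma(\mu^*)$, which is impossible. This
proves the theorem and the bound \eqref{mum}, with
$\lambda^*=\alpha_N^{p/q}\mu^*$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{entropy}]
Since $0\le\psi(t)\le Ct^{1/q}$, the functions $\rho$ and $P$ decay
exponentially, and all the integrals below converge. Integrate the identity
$\log Z=q\psi-t-\log\rho$ against $\rho=-P'$. An integration by parts gives
\[
\log Z=\int_0^\infty(q\psi'-1)P\,dt-\int_0^\infty\rho\log\rho\,dt .
\]
By Young's inequality, $q\psi'P\le(q-1)(\psi')^N+P^q$. Put $h=P-P^q$, which is
positive on $(0,\infty)$. Then
\[
\log Z\le(q-1)\int_0^\infty(\psi')^Ndt-\int_0^\infty(h+\rho\log\rho)\,dt .
\]
The substitution $P=z^{N-1}$ gives
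\[
\int_0^\infty\rho\log h\,dt=\int_0^1\log(P-P^q)\,dP
=-1+(N-1)\int_0^1z^{N-2}\log(1-z)\,dz=-1-H .
\]
Consequently
\[
\log Z+\int_0^\infty\Big(\rho\log\frac\rho h-\rho+h\Big)dt
\le H+(q-1)\int_0^\infty(\psi')^Ndt .
\]
Since $\log(\rho/h)\ge2(1-\sqrt{h/\rho})$, the integrand on the left is at
least $(\sqrt\rho-\sqrt h)^2$.
\end{proof}

\end{document}
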